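\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\title{\bf The Length of the Shortest Closed Geodesics under a Curvature Bound between Sectional and Ricci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the round sphere by the length of its shortest closed geodesics and a lower bound for the trace of a concave function of the Jacobi operator. The bound agrees with a lower Ricci bound to first order at the round metric, and it allows negative sectional curvature. The same function characterizes the complex, quaternionic and Cayley projective spaces.
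\end{abstract}

\section{Introduction}

Throughout, $M$ is a smooth, complete, connected Riemannian manifold of dimension $n\ge2$. We write $K$ for its sectional curvature and $\ell(M)$ for the length of its shortest closed geodesics. Classically, $K\ge1$ implies $\ell(M)\le2\pi$. The main theorem of Itokawa and Kobayashi \cite{IK} states that equality holds only for the unit sphere, and they raise the question whether $\Ric\ge n-1$ is enough. We prove the inequality and the rigidity under a hypothesis which, like the Ricci bound, lets large curvatures make up for small or negative ones.

For a unit vector $v$, let $\kappa_1(v),\dots,\kappa_{n-1}(v)$ be the eigenvalues of the Jacobi operator $R_v=R(\,\cdot\,,v)v$ on $v^\perp$. Their sum is $\Ric(v,v)$. Put
\[
\Psi(v)=\sum_{i=1}^{n-1}\psi(\kappa_i(v)),\qquad
\psi(\kappa)=\begin{cases}\dfrac{4\kappa-1}{2\kappa+1}&\text{if }\kappa\ge0,\\[3mm] 6\kappa-1&\text{if }\kappa\le0.\end{cases}
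\]
The function $\psi$ is strictly increasing, concave and $C^1$, with $\psi(\frac14)=0$ and $\psi(1)=1$. Hence
\[
K\ge1\quad\Longrightarrow\quad\Psi\ge n-1\quad\Longrightarrow\quad\Ric\ge n-1 .
\]

\begin{main}
If $\Psi\ge n-1$, then $\ell(M)\le2\pi$. Equality holds if and only if $M$ is isometric to the unit sphere $S^n$.
\end{main}

One checks that $\psi(\kappa)-1\ge\frac23(1-\kappa^{-1})$ for $\kappa>0$, and that $\psi(\kappa)-1\ge\frac23(\kappa-1)-\frac{16}9(\kappa-1)^2$ for all $\kappa$. This gives two special cases.

\begin{corollary}
The conclusions of the Main Theorem hold under either of the following assumptions.
\begin{itemize}
\item[\rm(a)] $K>0$, and the harmonic mean of the $\kappa_i(v)$ is at least $1$ for every $v$.
\item[\rm(b)] $\Ric(v,v)\ge n-1+\frac83\sum_i(\kappa_i(v)-1)^2$ for every $v$.
\end{itemize}
\end{corollary}

The Main Theorem is the case $k=n$ of the next result. In it, $\Omega$ is the free loop space and $\ell(\alpha)\ge\ell(M)$ is the minimax length of a homology class $\alpha$; see \S2.

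\begin{theorem}\label{general}
Let $2\le k\le n$. Suppose that $\Psi\ge k-1$ and that $M$ is not $k$-connected. Then $\ell(M)\le2\pi$. Equality holds if and only if $M$ is isometric to one of the symmetric spaces
\[
S^n\ (k=n),\quad \C P^{n/2}\ (k=2),\quad \mathbb HP^{n/4}\ (k=4),\quad \mathbb OP^2\ (k=8,\ n=16),
\]
normalized by $\max K=1$. If $M$ is simply connected, the same holds with $\ell(\alpha)$ in place of $\ell(M)$, for every nonzero $\alpha\in H_{k-1}(\Omega,M)$.
\end{theorem}

A closed $\lfloor n/2\rfloor$-connected $n$-manifold is a homotopy sphere. So the theorems of Smale and Freedman give

\begin{corollary}
If $n\ge4$, $\Psi\ge\lfloor n/2\rfloor-1$ and $\ell(M)\ge2\pi$, then $M$ is homeomorphic to $S^n$ or isometric to $\C P^2$, $\mathbb HP^2$ or $\mathbb OP^2$.
\end{corollary}

Berger spheres show how far $\Psi\ge n-1$ is from $K\ge1$. For odd $n$, let $g_t$ be the unit round metric multiplied by $t>1$ along the Hopf circles. For each $v$, all the $\kappa_i(v)$ but one are at least $1$. The remaining one is at least $4-3t$, with equality for horizontal $v$. Hence there is a constant $C(t)$ such that $(1+C(t)/n)^{-1}g_t$ satisfies $\Psi\ge n-1$ for all large $n$. Since $g_t\ge g_1$, the generator $\alpha$ of $H_{n-1}(\Omega,M)$ has $\ell(\alpha)\ge2\pi(1+C(t)/n)^{-1/2}$ in this metric. Thus the minimax bound can be almost attained by metrics with arbitrarily negative sectional curvatures.

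We turn to earlier work. The closest result is the following strengthening of the theorem of \cite{IK}.

\begin{known}[Rademacher \cite{R1}]
Let $M$ be simply connected with $K\ge1$, and let $\alpha\in H_*(\Omega,M;\Z/p)$ be a nonzero class of lowest degree. Then $\ell(\alpha)\le2\pi$, with equality only for the unit sphere.
\end{known}

Rademacher also treats based loops, which we do not. Under a Ricci bound, the best general estimate that we know of is the following improvement of one by Rotman \cite{Ro}.

\begin{known}[Rademacher \cite{R2}]
If $\Ric\ge n-1$, then $\ell(M)\le n\pi$.
\end{known}

For metrics smoothly close to the round one, the sharp Ricci statement follows from the local systolic inequality of Abbondandolo and Benedetti \cite{AB} and Bishop's inequality. The case $k=1$ is left out of Theorem \ref{general} because $\Psi\ge0$ implies $\Ric\ge(n-1)/4$, and then more is known.

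\begin{known}[Itokawa; see {\cite[Theorem C]{IK}}]
If $\Ric\ge(n-1)/4$, $\ell(M)\ge2\pi$ and $M$ is not simply connected, then $M$ is the real projective space of curvature $\frac14$.
\end{known}

Our proof has two parts. The first is a sharp index inequality: if a closed geodesic has length at least $2\pi$ and index at most $n-1$, then its index is at least the mean of $\Psi$ along it. We obtain this from a matrix version of Hersch's balancing argument \cite{H}. In the second part we show, following the plan of \cite{IK}, that extremal closed geodesics come in open families. Rauch's comparison theorem, which does this in \cite{IK} and \cite{R1}, does not apply here. We use instead the strong maximum principle for a finite-dimensional reduction of the energy.

We do not settle the question for $\Ric\ge n-1$, and we do not claim that $\psi$ is the largest admissible function. The index inequality itself fails for the Ricci curvature in every dimension $n\ge3$. Indeed, let
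\[
R=\diag(\tfrac94,\tfrac14,1,\dots,1),\qquad P=\diag(-1,-1,1,\dots,1).
\]
Let $h$ be a metric of large constant curvature, in normal coordinates $y$ on a small ball in $\R^{n-1}$. Take the metric $(1-\langle Ry,y\rangle)\,dt^2+h$ and identify $(t,y)$ with $(t+2\pi,Py)$. The axis is a closed geodesic of length $2\pi$ and index $2+0+(n-3)=n-1$, although $\Ric\ge n-\frac12$ at its points. A proof of the Ricci statement must therefore use more than the index of one geodesic and the curvature near it.

\section{Preliminaries}

Here we fix notation and recall the standard tools. Put $N=n-1$. A bar over a $2\pi$-periodic real function denotes its mean. The unit tangent bundle $UTM$ is connected and has dimension $2N+1$. Since $\Psi\ge0$ implies $\Ric\ge N/4$, we may assume that $M$ is compact.

Let $\Omega$ be the space of $H^1$ maps $\gamma:\R/2\pi\Z\to M$. We identify $M$ with the constant loops. The energy is $E(\gamma)=\overline{|\dot\gamma|^2}$, so a closed geodesic has length $2\pi\sqrt E$. Sublevel sets are denoted by $\Omega^{\le a}$ and $\Omega^{<a}$. The index form along a broken geodesic $\gamma$ is
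\[
I(u)=\overline{|\nabla u|^2-\langle R(u,\dot\gamma)\dot\gamma,u\rangle}.
\]
At a closed geodesic, $2I$ is the Hessian of $E$.

Given $r>0$, subdivide the circle into $q$ equal arcs, so short that every loop in $\Omega^{\le r}$ maps each of them to a curve shorter than the injectivity radius. Let $X\subset\Omega^{<r}$ consist of the loops that are geodesic on each arc. The vertices identify $X$ with an open subset of $M^q$. For $a<r$, the set $X^{\le a}$ is compact and is a deformation retract of $\Omega^{\le a}$. The functions $E|_X$ and $E|_{\Omega^{<r}}$ have the same critical points, with the same indices and null spaces. See \cite[\S16]{Mi} and \cite{Bo}.

Homology has coefficients in $\Z$ or $\Z/p$. For $0\ne\alpha\in H_m(\Omega,M)$, let $c(\alpha)$ be the infimum of those $a$ for which $\alpha$ comes from $H_m(\Omega^{\le a},M)$, and put $\ell(\alpha)=2\pi\sqrt{c(\alpha)}$. We have $c(\alpha)>0$, because low sublevel sets deformation retract to $M$. If $\pi_j(M)$ is the first nontrivial homotopy group of $M$, then $H_{j-1}(\Omega,M;\Z)\ne0$. This is clear for $j=1$, and otherwise follows from the Hurewicz theorem and $\pi_i(\Omega,M)\cong\pi_{i+1}(M)$.

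We need the minimax principle in the following form. Its first part shows that $\ell(\alpha)\ge\ell(M)$.

\begin{proposition}\label{minimax}
Let $0\ne\alpha\in H_m(\Omega,M)$ and $c=c(\alpha)<r$. Let $\cC\subset X$ be the compact set of critical points of energy $c$ and index at most $m$.
\begin{itemize}
\item[\rm(a)] $\cC$ is not empty.
\item[\rm(b)] Suppose that for each $x$ in a neighborhood $\cU$ of $\cC$ we are given an embedding $D_x$ of a fixed closed $m$-ball into $X$, with $D_x(0)=x$. Suppose that the $D_x$ have their images in one compact set and are uniformly bounded in $C^2$, and that for some $\eta>0$
\[
(E\circ D_x)''\le-\eta,\qquad E\le c-\eta\ \text{ on }\partial D_x .
\]
Then $[D_x]\ne0$ in $H_m(\Omega,\Omega^{<c})$ for some $x\in\cU$.
\end{itemize}
\end{proposition}

\begin{proof}
By Sard's theorem there are regular values $a<c<b$ arbitrarily close to $c$. The image of $\alpha$ in $H_m(\Omega,\Omega^{<c})$ is nonzero, by the definition of $c$ and the compactness of cycles. It comes from $H_m(X^{\le b},X^{\le a})$.

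Make a $C^2$-small change of $E$, compactly supported in $E^{-1}(a,b)$, to obtain a function $\widetilde E$ that is Morse there. Having index at most $m$ is a closed condition. So, if $a,b$ are close to $c$ and the change is small, all critical points of $\widetilde E$ of index $m$ in this region lie in any prescribed neighborhood of $\cC$. If $\cC$ were empty there would be none, and $H_m(X^{\le b},X^{\le a})$ would vanish. This proves (a).

For (b), arrange also that $a>c-\eta$ and that all $\widetilde E\circ D_x$ have negative definite Hessian. If $x$ is one of the critical points of index $m$, then $\widetilde E\circ D_x$ has its maximum at $0$, and $D_x$ generates the local homology of $\widetilde E$ at $x$. Moreover $\partial D_x\subset X^{\le a}$. The exact sequences for passing the critical levels show that these discs generate $H_m(X^{\le b},X^{\le a})$. Hence one of them is nonzero in $H_m(\Omega,\Omega^{<c})$.
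\end{proof}

For a bounded quadratic form $Q$ on a Hilbert space, put
\[
\mu_j(Q)=\inf_{\dim W=j}\ \max_{0\ne u\in W}\frac{Q(u)}{\|u\|^2}.
\]
Adding a form of norm $\sigma$ changes $\mu_j$ by at most $\sigma$. Passing to an equivalent norm multiplies $\mu_j$ by a positive factor, bounded above and below in terms of the equivalence.

Finally, we recall the strong maximum principle. No continuity of the coefficients is required.

\begin{known}[E. Hopf; see {\cite[Theorem 3.5]{GT}}]\label{hopf}
Let $w\ge0$ be a $C^2$ function on a connected open subset of Euclidean space. Suppose that $\sum a^{ij}\partial_i\partial_jw+\sum b^i\partial_iw-Cw\le0$, where the coefficients are bounded, $(a^{ij})$ is uniformly positive definite, and $C\ge0$. If $w$ has a zero, then $w\equiv0$.
\end{known}

\section{Proof of the Main Theorem}

We prove Theorem \ref{general}. The Main Theorem follows, since a closed $n$-manifold is not $n$-connected.

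In a parallel frame, the normal bundle of a closed geodesic gives data of the following kind. We have a matrix $P\in O(N)$ and a bounded, piecewise continuous family of symmetric matrices $R(t)$ with $R(t+2\pi)=PR(t)P^{-1}$. Let $\mathcal H$ be the space of locally $H^1$ maps $u:\R\to\R^N$ with $u(t+2\pi)=Pu(t)$, and put
\[
\|u\|_1^2=\overline{|u'|^2+|u|^2},\qquad Q(u)=\overline{|u'|^2-\langle Ru,u\rangle}.
\]
The numbers $\mu_j(Q)$ refer to the norm $\|\cdot\|_1$. The next lemma will be proved in \S4.

\begin{lemma}\label{key}
Let $0\le m\le N$.
\begin{itemize}
\item[\rm(a)] If $Q$ has index at most $m$, then $\overline{\tr\psi(R)}\le m$. In the case of equality, $P^2=1$, the space $\ker(P-1)$ has dimension $m$, and $R$ equals $1$ on $\ker(P-1)$ and $\frac14$ on $\ker(P+1)$, almost everywhere.
\item[\rm(b)] There are $\sigma_0,C>0$, depending only on $N$, with the following property. If $0\le\sigma\le\sigma_0$, $\mu_{m+1}(Q)\ge-\sigma$ and $\overline{\tr\psi(R)}\ge m$, then $\mu_{m+2N}(Q)\le C\sigma$.
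\end{itemize}
\end{lemma}

For the rest of this section, $m=k-1$ and $\Psi\ge m$.

\begin{lemma}\label{extremal}
Let $\gamma$ be a closed geodesic of length at least $2\pi$ and index at most $m$. Then its length is $2\pi$ and its index is $m$. Its Jacobi operator is parallel, with eigenvalues $1$ and $\frac14$ of multiplicities $m$ and $N-m$. All normal Jacobi fields along $\gamma$ are periodic.
\end{lemma}

\begin{proof}
Let $c=E(\gamma)\ge1$, and let $R(t)$ be the Jacobi operator of the unit tangent vector. On normal fields,
\[
I(u)=c\,Q(u)-(c-1)\,\overline{|u'|^2}.
\]
So $Q$ has index at most $m$, and we are in the equality case of Lemma \ref{key}(a). The form $Q$ is therefore negative on the $m$-dimensional space of periodic parallel fields, and all solutions of $u''+Ru=0$ lie in $\mathcal H$. If $c>1$, then $I$ is negative definite on the sum of these two spaces, which has dimension $m+2N$. Hence $c=1$, and the other assertions follow.
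\end{proof}

Let $\pi_j(M)$ be the first nontrivial homotopy group. If $j<k$, Proposition \ref{minimax}(a) gives a closed geodesic of index less than $m$, and $\ell(M)<2\pi$ by Lemma \ref{extremal}. If $j=k$, then $M$ is simply connected and $H_m(\Omega,M;\Z)\ne0$. In any case, every nonzero $\alpha\in H_m(\Omega,M)$ has $\ell(\alpha)\le2\pi$, by the same two results. This proves the inequalities in Theorem \ref{general}.

To prove rigidity, we may now assume that $M$ is simply connected and that $c(\alpha)=1$ for some such $\alpha$. Let $\cC$ be as in Proposition \ref{minimax}. Lemma \ref{extremal} applies to all its members. Near $\cC$, define a map $\rho$ from $X$ to $UTM$ by
\[
\rho(\gamma)=\dot\gamma(0^+)/|\dot\gamma(0^+)| .
\]
At $\gamma\in\cC$, the null space of the Hessian of $E$ is spanned by $\dot\gamma$ and all the normal Jacobi fields. On this space the differential of $\rho$ is $J\mapsto(J(0),\nabla J(0))$, which is an isomorphism onto the tangent space of $UTM$. So $\rho$ is a submersion near $\cC$. Moreover, at each point of $\cC$ the Hessian of $E$ along the fiber of $\rho$ is nondegenerate of index $m$. We call $x$ \emph{fiberwise critical} if it is a critical point of the restriction of $E$ to its fiber.

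\begin{lemma}\label{open}
For each $x_*\in\cC$, one of the following holds.
\begin{itemize}
\item[\rm(A)] There are fiberwise critical points with $E<1$ arbitrarily close to $x_*$.
\item[\rm(B)] The map $\rho$ sends each neighborhood of $x_*$ in $\cC$ onto a neighborhood of $\rho(x_*)$ in $UTM$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a reduction in the manner of Gromoll and Meyer \cite{GM}. By the implicit function theorem, the fiberwise critical points near $x_*$ form a smooth section of $\rho$. Choose coordinates $(v,y)$ on $X$ in which $\rho$ is the projection to $v\in\R^{2N+1}$ and this section is $y=0$. Write $x_*=(v_*,0)$ and $f(v)=E(v,0)$. Since $\partial_yE(v,0)=0$, the coordinate Hessian of $E$ at $(v,0)$ is a direct sum
\[
f''(v)\oplus B(v).
\]
Here $B(v)$ is nondegenerate of index $m$, and $f''(v_*)=0$.

Suppose that (A) fails, so that $f\ge1$ near $v_*$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $f''(v)$, and put
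\[
\sigma=(f(v)-1)+|\nabla f(v)|+\max(0,-\lambda_{\min}).
\]
Then $\sigma\to0$ as $v\to v_*$. We claim that near $v_*$
\begin{equation}\label{pucci}
\lambda_{\max}\le C\sigma .
\end{equation}
Here and below, the constants do not depend on $v$. To prove the claim, we compute in two ways the index form $I$ of the broken geodesic $\gamma=(v,0)$, on the space of all $H^1$ fields along $\gamma$.

First, this space is the $I$-orthogonal sum of the broken Jacobi fields and the fields that vanish at the vertices. The two projections are uniformly bounded. On the second summand, $I$ restricts to a uniformly coercive form $I_0$, because the segments are shorter than the injectivity radius. On the first summand, $2I$ is the covariant Hessian of $E$ on $X\subset M^q$, by the second variation formula with the vertices moving along geodesics. The covariant and coordinate Hessians differ by $O(|\nabla E|)=O(|\nabla f|)$. So, up to an error $O(\sigma)$ and a uniformly equivalent norm, $I$ is the form
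\[
Q_1=\tfrac12f''\oplus\tfrac12B\oplus I_0 .
\]
For $v$ near $v_*$ we have
\begin{equation}\label{eig}
\mu_{m+1}(Q_1)=\tfrac12\lambda_{\min},\qquad \mu_{m+2N+1}(Q_1)=\tfrac12\lambda_{\max}.
\end{equation}

Second, the first variation formula shows that the jumps of $\dot\gamma$ are $O(|\nabla f|)$. Since $E(\gamma)=f(v)$, each segment has speed $1+O(\sigma)$. Let $\tau$ be the unit tangent of $\gamma$. At each vertex choose a rotation, within $O(\sigma)$ of the identity, that takes the incoming value of $\tau$ to the outgoing one. Reglue $\gamma^*TM$ at the vertices by these rotations. In the new bundle $\tau$ is parallel. Its orthogonal complement, with $R(t)=R_{\tau(t)}$, gives data as in Lemma \ref{key}, and $\tr\psi(R)\ge m$.

On each segment, interpolate in a parallel frame between the identity and the rotation chosen at its end. This identifies the $H^1$ sections of the new bundle with the $H^1$ fields along $\gamma$. The identification is $O(\sigma)$-close to the identity in $C^1$ on each segment. Write a section of the new bundle as $\chi\tau+u$ with $u\perp\tau$. Then, up to an error $O(\sigma)$ and a uniformly equivalent norm, $I$ is the form
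\[
Q_2(\chi,u)=\overline{(\chi')^2}+Q(u).
\]

Comparing the two descriptions and using \eqref{eig}, we get
\[
\mu_{m+1}(Q)\ge\mu_{m+1}(Q_2)\ge-C\sigma .
\]
Lemma \ref{key}(b) gives $\mu_{m+2N}(Q)\le C\sigma$. Adding the constant functions $\chi$, we obtain $\mu_{m+2N+1}(Q_2)\le C\sigma$. The same bound then holds for $Q_1$, and \eqref{pucci} follows from \eqref{eig}.

Let $w=f-1$. Let $e(v)$ be a unit eigenvector for $\lambda_{\min}$ if $\lambda_{\min}<0$, and let $e(v)=0$ otherwise. By \eqref{pucci} we have $\Delta w\le C\sigma$, that is,
\[
\Delta w+C\,w''(e,e)-C|\nabla w|-Cw\le0 .
\]
Writing $|\nabla w|=\langle b,\nabla w\rangle$ with $|b|\le1$, we see that Theorem \ref{hopf} applies. Since $w(v_*)=0$, we get $f\equiv1$ near $v_*$. Every nearby point $(v,0)$ is thus a critical point of energy $1$ with Hessian $0\oplus B(v)$, and so belongs to $\cC$. This is (B).
\end{proof}

\begin{lemma}\label{all}
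$\rho(\cC)=UTM$.
\end{lemma}

\begin{proof}
Give the fibers of $\rho$ the metric induced from $M^q$. For $x$ near $\cC$, the Hessian of $E$ along the fiber has an $m$-dimensional negative eigenspace, which depends continuously on $x$. Let $D_x$ be the restriction of the exponential map of the fiber to a ball of small fixed radius in this eigenspace.

If the radius is small, the Hessians of the functions $E\circ D_x$, $x\in\cC$, are uniformly negative definite, and these functions have their maximum $1$ at the center. By compactness, the hypotheses of Proposition \ref{minimax}(b) hold on an open neighborhood $\cU$ of $\cC$. We discard the components of $\cU$ that miss $\cC$. Up to sign, the class $[D_x]\in H_m(\Omega,\Omega^{<1})$ is locally constant in $x$. Hence there is a component $\mathcal V$ of $\cU$ on which it never vanishes.

If $x\in\mathcal V$ were fiberwise critical with $E(x)<1$, then concavity would put the whole disc $D_x$ in $\Omega^{<1}$, and $[D_x]$ would vanish. So (B) holds at every point of the nonempty compact set $\cC\cap\mathcal V$. Its image under $\rho$ is then open and closed in the connected space $UTM$.
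\end{proof}

By Lemmas \ref{extremal} and \ref{all}, the Jacobi operator is parallel along every geodesic, with eigenvalues $1$ and $\frac14$ of multiplicities $k-1$ and $n-k$. A Jacobi field vanishing at $t=0$ is therefore an odd function of $t$ in a parallel frame. It follows that the geodesic symmetries are local isometries. Thus $M$ is a simply connected symmetric space of positive curvature. By Cartan's classification it is a sphere or a complex, quaternionic or Cayley projective space, and the multiplicities give the list in Theorem \ref{general}.

Conversely, each listed space has $\Psi\equiv k-1$ and $\pi_k\ne0$, and all its prime closed geodesics have length $2\pi$; see \cite[Chapter 3]{Be}. It remains to prove Lemma \ref{key}.

\section{Proof of Lemma 1}

The test fields will be obtained by smoothing a unitary frame. We first show that a frame of low degree can satisfy any $m$ linear conditions. The matrix Blaschke factors used for this are the characteristic functions of \cite[Chapter VI]{SF}; they take the place of the conformal maps in \cite{H}. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm.

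\begin{lemma}\label{balance}
Let $0\le m\le N$, and let $L:L^2(\R/2\pi\Z,\C^N)\to\C^m$ be a bounded linear map. There is a matrix function $A(t)=\sum_{j\ge0}A_je^{\ii jt}$, unitary almost everywhere, such that $\sum_jj|A_j|^2\le m$ and every column of $A$ lies in $\ker L$.
\end{lemma}

\begin{proof}
For $m=0$ take $A=1$, so let $m\ge1$. The unitary functions of this form with $\sum j|A_j|^2\le m$ form a compact subset of $L^2$. By approximating $L$, we may therefore assume that $L$ maps the constants onto $\C^m$. After a unitary change of basis in $\C^N$ and a linear one in $\C^m$, it acts on the constants as the projection to the first $m$ coordinates.

For an $m\times m$ matrix $Z$ with $\|Z\|\le1$, put $S=(1-Z^*Z)^{1/2}$, $S_*=(1-ZZ^*)^{1/2}$ and
\[
A_Z(z)=Z+zS_*(1+zZ^*)^{-1}S,\qquad|z|<1 .
\]
We shall take $A=A_Z(e^{\ii t})\oplus1_{N-m}$ for a suitable $Z$. Given $a\in\C^m$, let $w=(1+zZ^*)^{-1}Sa$. The matrix $\left(\begin{smallmatrix}Z&S_*\\ S&-Z^*\end{smallmatrix}\right)$ is unitary and sends $(a,zw)$ to $(A_Z(z)a,w)$. Hence
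\[
|A_Z(z)a|^2=|a|^2-(1-|z|^2)|w|^2 .
\]
So $\|A_Z\|\le1$ in the disc. If $\|Z\|<1$, then $A_Z$ is smooth and unitary on the circle. In that case
\[
\sum_jj|A_j|^2=\frac1{2\pi\ii}\int_0^{2\pi}\tr(A^*A')\,dt
\]
is the winding number of $\det A$. It equals $m$, by continuity from $Z=0$.

Let $F(Z)$ be the matrix obtained by applying $L$ to the first $m$ columns of $A$. The functions $A_Z$ are bounded in $L^2$, and their Taylor coefficients are continuous in $Z$. So $F$ is continuous on the closed ball $\|Z\|\le1$. If $\|Z\|=1$, there is a unit vector $a$ with $Sa=0$. Then $A_Za$ is the constant $Za$, and $F(Z)a=Za\ne0$. The linear homotopy from $F$ to the identity therefore has no zero on the boundary. By Brouwer degree, $F$ has a zero with $\|Z\|<1$.
\end{proof}

The next lemma takes care of the holonomy. Put
\[
g(\xi)=\frac3{1+2\xi^2},\qquad
\beta(x)=\begin{cases}\frac83\,(x+\frac12)&\text{if }-\frac23\le x\le-\frac13,\\[1mm] -\frac43\,x&\text{if }-\frac13\le x\le\frac13.\end{cases}
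\]
The function $\beta$ extends to a continuous odd function of period $1$, and $|\beta|\le\frac49$.

\begin{lemma}\label{elementary}
For $x\in[-\frac23,\frac13]$ and integers $j\ge0$,
\[
\delta(x,j):=g(x+j)+j-2-\beta(x)\ge0 .
\]
Equality holds only for $(x,j)=(0,1)$ and $(x,j)=(-\frac12,0)$. If $j\ge3$, then $\delta(x,j)\ge\frac59$.
\end{lemma}

\begin{proof}
The last assertion is clear. Suppose that $x\le-\frac13$. Then
\[
\delta(x,0)=-\frac{(1+2x)^2(1+4x)}{3(1+2x^2)} .
\]
Also $g(x+1)-1\ge g(\frac23)-1=\frac{10}{17}$ and $g(x+2)\ge g(\frac53)=\frac{27}{59}$, and both numbers exceed $\frac49$.

Suppose that $|x|\le\frac13$. Then $g(x)-2\ge\frac5{11}>\frac49$, and
\[
\delta(x,1)=\frac{2x^2(5+4x)}{3\,(1+2(1+x)^2)} .
\]
The inequality $\delta(x,2)>0$ is clear for $x\ge0$. For $x=-y<0$ it reads $y(9-8y+2y^2)<\frac94$. The left side increases on $[0,\frac13]$, where its largest value is $\frac{59}{27}<\frac94$.
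\end{proof}

We now prove both parts of Lemma \ref{key}. Assume that $\mu_{m+1}(Q)\ge-\sigma$, where $\sigma=0$ in part (a). With respect to $\|\cdot\|_1$, the form $Q$ is given by the identity plus a compact self-adjoint operator. Let $V_-$ be the span of the eigenvectors with eigenvalue less than $-\sigma$, and let $V$ be its orthogonal complement. These spaces are $Q$-orthogonal, $m':=\dim V_-\le m$, and
\begin{equation}\label{lower}
Q(u)+\sigma\|u\|_1^2\ge0\qquad\text{for }u\in V .
\end{equation}
We complexify all spaces and extend the forms to Hermitian forms. The mean $L^2$ product is written $(\cdot,\cdot)$ and its norm $\|\cdot\|_0$; for matrices we sum over the columns.

Choose a unitary basis $e_1,\dots,e_N$ with $Pe_a=e^{2\pi\ii x_a}e_a$ and $x_a\in(-\frac23,\frac13]$. Since $P$ is real, its spectrum is invariant under conjugation. Hence
\begin{equation}\label{beta}
\sum_a\beta(x_a)=0 .
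\end{equation}
The fields $e^{\ii\xi t}e_a$ with $\xi\in x_a+\Z$ form an orthonormal basis of the $L^2$ fields. We call $\xi$ the frequency of such a field.

Let $G$ be convolution on $\R$ with the kernel $\frac3{2\sqrt2}e^{-|t|/\sqrt2}$, which is positive and has integral $3$. It multiplies a field of frequency $\xi$ by $g(\xi)$, and it maps $L^2$ boundedly into $H^2$. In the basis $(e_a)$, put
\[
\Phi(t)=\diag(e^{\ii x_at})\,A(t),\qquad U=G\Phi .
\]
By Lemma \ref{balance}, applied with $m'$, we can choose $A$ so that the columns $u_1,\dots,u_N$ of $U$ lie in $V$. The matrix $\Phi(t)$ is unitary, and so $\|U(t)\|\le3$.

Let $p_{aj}$ be the squared norm of row $a$ of $A_j$. Then $\sum_jp_{aj}=1$ for each $a$, and $d:=\sum_{a,j}jp_{aj}\le m'$. By \eqref{beta},
\begin{equation}\label{fourier}
(\Phi,U)=\sum_{a,j}p_{aj}\,g(x_a+j)=2N-d+\sum_{a,j}p_{aj}\,\delta(x_a,j).
\end{equation}
Next, $U-2U''=3\Phi$ gives $\|U\|_0^2+2\|U'\|_0^2=3(\Phi,U)$. Therefore
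\begin{equation}\label{energy}
\tfrac23\sum_bQ(u_b)+(\Phi,U)=2(\Phi,U)-\tfrac13\big((1+2R)U,U\big).
\end{equation}
Fix $t$. Let $w_i$ be an orthonormal eigenbasis of $R(t)$, with eigenvalues $\kappa_i$, and put $s_i=|U^*w_i|\le3$. Since $|\Phi^*w_i|=1$, the real part of the integrand on the right of \eqref{energy} is at most $\sum_i\big(2s_i-\frac13(1+2\kappa_i)s_i^2\big)$. A direct computation shows that
\[
\max_{0\le s\le3}\big(2s-\tfrac13(1+2\kappa)s^2\big)=2-\psi(\kappa).
\]
So the right side of \eqref{energy} is at most $2N-\overline{\tr\psi(R)}$. With \eqref{fourier}, this yields
\begin{equation}\label{master}
\tfrac23\sum_bQ(u_b)+\sum_{a,j}p_{aj}\,\delta(x_a,j)+\overline{\tr\psi(R)}\ \le\ d\ \le\ m'\ \le\ m .
\end{equation}

\medskip
\noindent\emph{Proof of} (a). The first two terms of \eqref{master} are nonnegative, by \eqref{lower} and Lemma \ref{elementary}. This proves the inequality.

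If equality holds, then both terms vanish and $d=m$. By Lemma \ref{elementary}, each row of $\Phi$ either has $x_a=0$ and the single frequency $1$, or has $x_a=-\frac12$ and the single frequency $-\frac12$. Since $d=m$, there are exactly $m$ rows of the first kind. This gives the assertions about $P$.

Let $R_0$ equal $1$ on $\ker(P-1)$ and $\frac14$ on $\ker(P+1)$. Then $U''+R_0U=0$. The matrix $U(t)$ is invertible, because it arises from $\Phi(t)$ by multiplying each row by $1$ or $2$. On the other hand, $Q(u_b)=0$ and $Q\ge0$ on $V$. So $u_b$ is $Q$-orthogonal to $V$ as well as to $V_-$, which means that $U''+RU=0$. Hence $R=R_0$.

\medskip
\noindent\emph{Proof of} (b). The constants below depend only on $N$, and $\sigma$ is taken small in terms of $N$. Since $(1+\xi^2)g(\xi)^2\le9$, we have $\|u_b\|_1^2\le9$. Thus \eqref{lower} and \eqref{master} give $m'\ge m-6N\sigma$, so that $m'=m$. They also give
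\begin{equation}\label{small}
\sum_{a,j}p_{aj}\,\delta(x_a,j)\le6N\sigma,\qquad
\sum_b\big(Q(u_b)+\sigma\|u_b\|_1^2\big)\le9N\sigma .
\end{equation}

Let $T=[-\frac23,-\frac13]\cup[\frac56,\frac76]$. By Lemma \ref{elementary} and compactness, $\delta(x,j)$ has a positive lower bound on the set where $x+j\notin T$. So each column $\phi_b$ of $\Phi$ is within $C\sqrt\sigma$, in $L^2$, of a field with frequencies in $T$. Its complex conjugate $\phi_b^c$ is equally close to a field with frequencies in $-T$, and $-T$ is disjoint from $T$. As the $\phi_b$ are orthonormal, the Gram matrix of the $2N$ fields $\phi_b,\phi_b^c$ is $1+O(\sqrt\sigma)$. Since $g\ge g(\frac76)>\frac34$ on $T\cup-T$, every $\phi$ in their span satisfies $\|G\phi\|_0\ge\frac12\|\phi\|_0$.

It follows that the $u_b$ and their conjugates span a conjugation-invariant subspace $W\subset V$ of dimension $2N$. It also follows that the coefficients of any $u\in W$ in this basis are at most $C\|u\|_0$. The form in \eqref{lower} is nonnegative on $W$. The Cauchy--Schwarz inequality and \eqref{small} therefore give
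\[
Q(u)\le C\sigma\|u\|_1^2\qquad\text{for }u\in W .
\]
By orthogonality, the same inequality holds on $W\oplus V_-$. The real fields in this sum form a space of dimension $2N+m$. Hence $\mu_{m+2N}(Q)\le C\sigma$.

This proves Lemma \ref{key}, and with it Theorem \ref{general} and the Main Theorem. \hfill$\Box$

\end{document}
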